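\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CV}{\mathrm{CV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}

\title{Target arrival statistics of non-conservative search\\
under arbitrary insertion protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In non-conservative stochastic search, agents keep entering a domain and leave
it by dying or by reaching a target. Giral-Barajas, Linn, and Bressloff showed
that Poisson insertion produces exponential inter-arrival times at the target,
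whatever the search process. Here we remove the Poisson hypothesis. Insertions
may be bursty, scheduled, or chosen by a controller that knows the fate of every
earlier agent. We first bound the deviation from the exponential law by the
product of an insertion discrepancy and a single-agent quantity. This bound has
optimal order and vanishes for Poisson insertion. We then show that under every
stationary protocol the arrivals are locally mixed Poisson, with an error
controlled by one number $\beta$, which is roughly the mean inter-arrival time
divided by the spread of the search time. This gives a necessary and sufficient
condition for exponential inter-arrival times as $\beta\to0$. It also shows that
their squared coefficient of variation is always at least $1-C\beta^{2/3}$, with
$C$ an absolute constant. An explicit feedback protocol attains the exponent
$2/3$, whereas the optimal exponent without feedback is $1$.
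\end{abstract}

\section{Introduction}
Many transport processes are carried out by agents that are produced at a
source, search for a target, and may be destroyed on the way. Examples in cell
biology include the delivery of vesicles to synapses and of morphogens by
cytonemes \cite{GLB2}. The timing of successive arrivals then determines how
reliably the target is supplied.

Giral-Barajas, Linn, and Bressloff \cite{GLB} call this non-conservative
stochastic search (NCSS). Using the output theorem for infinite-server queues
\cite{Mirasol}, they showed that Poisson insertion gives Poisson arrivals.
Steady-state inter-arrival times are therefore exponential for every search
process. Their subsequent study of cellular transport \cite{GLB2} also takes
insertion to be Poisson, as do recent analyses of the first arrivals
\cite{LinnKumar,TungLawley}. Sources may, however, fire in bursts, follow a
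clock, or respond to the agents already in the domain.

Several results in probability bear on such sources. Heavy thinning
\cite{Renyi,Kallenberg} and wide random displacement \cite{Dobrushin,Stone} of a
point process lead to Poisson or Cox limits, and queues with many busy servers
have nearly Poisson output \cite{Whitt}. Rates are known for thinned renewal
processes \cite{MBrown,PekozRollin}, for dependent thinnings and superpositions
\cite{Schuhmacher,ChenXia}, and for rapidly modulated Poisson input \cite{ZHG}.
These results rest on independence or weak-dependence hypotheses that general
feedback violates. The closest results that allow feedback are the compensator
bounds of Freedman and Brown \cite{Freedman,TBrown}. Applied agent by agent,
they bound the error by the mean absolute fluctuation of the predicted flux (the
variable $R$ below) plus a single-agent term. Such a bound does not vanish for
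Poisson insertion, provides no converse, and says nothing when that flux
fluctuates strongly.

In this work we treat every protocol that cannot foresee the search of an agent
before inserting it. Theorem~\ref{thm:disc} is an explicit error bound, both
transient and in steady state, whose zero-error case is the main result of
\cite{GLB}. Theorem~\ref{thm:all}, our main result, requires only stationarity
and a finite insertion rate. It identifies the universal local law as mixed
Poisson, estimates the deviation from the exponential law from both sides, and
limits the regularity that feedback can produce. Theorem~\ref{thm:sharp} shows
that this limit has the correct exponent. Limits of a similar kind are known for
molecular copy numbers \cite{LVP}, but they come from restrictions on the
controller's information. Our controller may know everything about earlier
agents.

Section~\ref{sec:setup} defines the model and solves a bursty example.
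Section~\ref{sec:theory} derives the two general theorems, and
Section~\ref{sec:imp} develops their consequences and proves sharpness.
Section~\ref{sec:disc} lists open problems. Notation and technical proofs are in
the appendices.

\section{Probabilistic setup and a solvable example}\label{sec:setup}
An agent inserted into a domain has a first-passage time $\mathcal T>0$ to an
absorbing target and a lifetime $\mathcal M$. Its \emph{delay} is $X=\mathcal T$
if $\mathcal T<\mathcal M$, and $X=\infty$ otherwise. For Borel sets
$B\subset\mathbb R$ put
\[
\nu(B):=\P(X\in B),\qquad F(x):=\nu((-\infty,x]),\qquad p:=\nu(\mathbb R).
\]
The motion, geometry, and mortality enter only through $\nu$, about which we
assume only that $p>0$.

Agents are inserted at times $s_1\le s_2\le\cdots$ with no finite accumulation
point. Agent $i$ has delay $X_i$ and arrives at time $a_i=s_i+X_i$. Let $\F_i$
be the $\sigma$-field generated by the insertion times and delays of agent $i$
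and all earlier agents. We call the protocol \emph{admissible} if
\begin{equation}\label{eq:adm}
\P(X_i\in B\mid \F_{i-1},s_i)=\nu(B)\qquad\text{for all $i\ge1$ and all $B$,}
\end{equation}
and we assume this throughout. It holds whenever each new agent searches
independently of the earlier agents and of the decision to insert it. The time
$s_i$ may depend on the population, on the resource level at the target, and
even on the future arrival times of earlier agents. Search-and-capture with a
fixed number of agents is the admissible protocol that replaces each agent when
it departs.

We consider two settings. In the \emph{transient} setting the domain is empty at
time $s_0=0$, and $\lambda(s)$, $s\ge0$, is a locally integrable nominal
insertion rate. In \emph{steady state} the insertions and their delays form a
stationary, almost surely nonempty, marked point process on $\mathbb R$ of rate
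$\lambda(s)\equiv\lambda\in(0,\infty)$. In that case \eqref{eq:adm} is required
when the agents inserted after any deterministic time $s_0$ are numbered
$1,2,\dots$, with $\F_0$ describing those inserted up to $s_0$. Statements about
all agents follow on letting $s_0\to-\infty$.

In steady state, Campbell's formula $\E\sum_if(s_i)=\lambda\int f$ and
\eqref{eq:adm} show that arrivals have rate $\alpha:=\lambda p$. Let $\Delta$ be
the typical (Palm) inter-arrival time, with simultaneous arrivals giving zero
gaps, and let $\CV^2:=\alpha^2\Var\Delta\in[0,\infty]$. Let $V(t)$ be the
probability of no arrival in $(0,t]$. The Palm--Khinchin equations \cite{DVJ}
give
\begin{equation}\label{eq:palm}
V(t)=\alpha\int_t^\infty\P(\Delta>u)\dd u,\qquad
\alpha\int_0^\infty V(t)\dd t=\frac{1+\CV^2}{2}.
\end{equation}
Thus $\Delta$ is exponential exactly when $V(t)=e^{-\alpha t}$ for all $t$.

We measure how much a single search remembers of its starting time by
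\begin{equation}\label{eq:eta}
\eta(t):=\sup_{0\le u\le t}\ \sup_B\,[\nu(B+u)-\nu(B)],\qquad
\eps:=\eta(1/\alpha),\qquad \beta:=\eps/p.
\end{equation}
The inner supremum is half the total variation norm of $\nu(\cdot+u)-\nu$. Hence
$\eta$ is nondecreasing and subadditive, and
\[
\eta(t)\le\min\{p,\lceil\alpha t\rceil\eps\},\qquad \eps\le\beta\le1 .
\]
If $\nu$ has a density, then $\beta\to0$ as $\lambda\to\infty$, because
translation is continuous in $L^1$. If the density is unimodal, then $\eta(t)$
is at most $t$ times its maximum.

To see the role of these quantities, suppose that bursts occur as a Poisson
process of rate $\lambda/(1+\delta)$, with independent sizes that are geometric
on $\{1,2,\dots\}$ with mean $1+\delta$. An agent inserted at $s$ arrives in
$(0,t]$ with probability $h(s)=\nu((0,t]-s)$. A burst at $s$ produces at least
one such arrival with probability $(1+\delta)h/(1+\delta h)$. Since
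$\lambda\int h=\alpha t$,
\[
V(t)=\exp\Big(-\lambda\int\frac{h}{1+\delta h}\Big)
=e^{-\alpha t}\exp\Big(\lambda\delta\int\frac{h^2}{1+\delta h}\Big).
\]
The exponential law therefore fails for every search process once $\delta>0$. If
$\nu$ is uniform on an interval, then $h$ is a trapezoid of height $\eta(t)$, so
$\int h^2\ge\frac23\eta(t)\int h$. Taking $t=1/\alpha$ and using
\eqref{eq:palm}, we obtain
\begin{equation}\label{eq:burst}
\sup_{0<u\le1/\alpha}\big|\P(\Delta\ge u)-e^{-\alpha u}\big|
\ge V(1/\alpha)-e^{-1}\ge\frac{2}{3e}\,\frac{\delta\eps}{1+\delta\eps}.
\end{equation}
The deviation here involves the product of a property of the source and a
property of the search. We next prove a matching general upper bound.

\section{Distribution of the target arrival process for general insertion}
\label{sec:theory}
We use two frameworks. The first compares the protocol with Poisson insertion
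and gives explicit constants. The second needs no information about the
protocol.

Both use four elementary estimates, proved in Appendix~\ref{app:var}. For a
function $h\ge0$ of bounded variation that tends to zero at $\pm\infty$, let
$\|h\|$ denote half its total variation.
\begin{itemize}
\item[(F1)] Let $\D$ be a difference of two locally finite measures, one of
which integrates $h$. If $|\D(J)|\le\delta$ for every bounded interval $J$, then
$|\int h\dd\D|\le\delta\|h\|$.
\item[(F2)] If $w:\mathbb R\to[0,1]$ is monotone, then $\|wh\|\le\|h\|$.
\item[(F3)] Let $J$ be a half-open interval of length at most $t$, and let
$W:\mathbb R\to[0,1]$ be nonincreasing. Then $h(s)=\int_{J-s}W\dd\nu$ satisfies
$\sup h\le\|h\|\le\eta(t)$.
\item[(F4)] Let $g,g'\ge0$ have the same finite integral. If both vanish outside
$(0,t]$, or if $g'=g(\cdot-t)$, then
$\int\big|\int(g-g')(s+x)\,\nu(\mathrm dx)\big|\dd s\le2\eta(t)\int g$.
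\end{itemize}

\subsection{Discrepancy framework}\label{sec:discrep}
The expected excess of insertions after agent $i$ is the signed measure
\[
\D_i(J):=\E\big[\#\{j>i:s_j\in J\}\mid\F_i\big]
-\int_{J\cap(s_i,\infty)}\lambda(s)\dd s.
\]
The protocol has \emph{discrepancy at most $\delta$} if, almost surely,
$|\D_i(J)|\le\delta$ for all bounded intervals $J$ and all $i\ge1$. In the
transient setting we require this for $i=0$ as well.

Poisson insertion has $\delta=0$, and the bursts of Section~\ref{sec:setup} have
discrepancy $\delta$. Consider next a renewal process, independent of the
delays, whose intervals have squared coefficient of variation $c_I^2$. By Wald's
identity and Lorden's inequality \cite{Lorden}, the mean number of further
renewals within time $u$ of a renewal lies in $[\lambda u-1,\lambda u+c_I^2]$.
Hence one can take $\delta=1+c_I^2$, which covers periodic insertion. Finally,
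any feedback rule that keeps the number of insertions in each interval within
$\delta$ of its nominal value has discrepancy at most $\delta$.

\paragraph{A comparison inequality.}
The following argument is a form of the perturbed test function method
\cite{Kushner}. Fix $n\ge0$. Let $g(s,x)\in[0,1]$, with $g(s,\infty)=0$, be a
function that may depend on $\F_n$. Put $h(s)=\int g(s,x)\,\nu(\mathrm dx)$, and
suppose that $h$ vanishes at $\pm\infty$ and that $\|h\|$ and $\int h\lambda$
are finite. Define
\[
w(s)=\exp\Big(-\int_s^\infty h\lambda\Big),\qquad
Z_i=\prod_{j=n+1}^i\big(1-g(s_j,X_j)\big),\qquad \rho_i=\int wh\dd\D_i .
\]
By (F1) and (F2), $|\rho_i|\le\delta\|h\|$ whenever the discrepancy bound
applies to $i$. Since $\int_s^\infty wh\lambda=1-w(s)$, we have
$\rho_i=\E[\sum_{j>i}w(s_j)h(s_j)-1+w(s_i)\mid\F_i]$. Together with
\eqref{eq:adm}, this gives for $i>n$
\begin{align*}
\E[Z_iw(s_i)-Z_{i-1}w(s_{i-1})\mid\F_{i-1}]
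&=Z_{i-1}\E[w(s_i)(1-h(s_i))-w(s_{i-1})\mid\F_{i-1}]\\
&=Z_{i-1}\E[\rho_i-\rho_{i-1}\mid\F_{i-1}].
\end{align*}
Summation by parts over $n<i\le k$ yields
\[
\E[Z_kw(s_k)\mid\F_n]-w(s_n)+\rho_n
=\E\Big[\sum_{i=n+1}^k(Z_{i-1}-Z_i)\rho_i+Z_k\rho_k\Bigm|\F_n\Big].
\]
The weights on the right are nonnegative and sum to one. As $k\to\infty$ we have
$w(s_k)\to1$, where $s_k=\infty$ if fewer than $k$ agents are ever inserted.
Therefore
\begin{equation}\label{eq:compare}
\big|\E[Z_\infty\mid\F_n]-w(s_n)+\rho_n\big|\le\delta\|h\|.
\end{equation}
In steady state, with $n=0$ and $g$ deterministic, Campbell's formula gives
$\E\rho_0=0$. Letting $s_0\to-\infty$ we obtain
\begin{equation}\label{eq:comparestat}
\Big|\E\prod_i\big(1-g(s_i,X_i)\big)-e^{-\lambda\int h}\Big|\le\delta\|h\|.
\end{equation}

\paragraph{Transient arrivals.}
Let $g:(0,t]\to[0,1]$ be a left-continuous step function, extended by zero. By
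\eqref{eq:layer}, it is a superposition of indicators of half-open subintervals
of $(0,t]$, with total weight $\|g\|$. So $h(s)=\int g(s+x)\,\nu(\mathrm dx)$
has $\|h\|\le\eta(t)\|g\|$ by (F3). Write
$\mathbb A(t)=\int_0^t\lambda(s)F(t-s)\dd s$. Then \eqref{eq:compare} with $n=0$
gives
\begin{equation}\label{eq:transient}
\Big|\E\prod_i\big(1-g(a_i)\big)-\exp\Big(-\int g\dd\mathbb A\Big)\Big|
\le2\delta\,\eta(t)\,\|g\|.
\end{equation}

\paragraph{Inter-arrival times.}
Now assume steady state. Fix $t>0$ with $\P(\Delta=t)=0$ and write
$\eta=\eta(t)$. Let $\mathcal N$ count the agents $i$ with $a_i\in(0,T]$ such
that no earlier agent arrives in $[a_i,a_i+t)$ and no later agent arrives in
$(a_i,a_i+t]$. Here ``earlier'' and ``later'' refer to the order of insertion.
Each arrival epoch in $(0,T]$ is counted at most once. It is counted if the next
epoch is more than $t$ away, and is not counted if that epoch is less than $t$
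away. Hence $\E\mathcal N=\alpha T\,\P(\Delta\ge t)$. We estimate
$\E\mathcal N$ in three steps.

First we average over the later agents. Put
\[
W(x)=\exp\Big(-\lambda\int_x^{x+t}F\Big),\qquad
\nu_W(\mathrm dx)=W(x)\,\nu(\mathrm dx),\qquad
U_i=\bigcup_{j<i}(a_j-t,a_j],
\]
where agents with $a_j=\infty$ contribute nothing. The function $W$ is
nonincreasing, and the condition on earlier agents reads $a_i\notin U_i$. Apply
\eqref{eq:compare} with $n=i$ and $g(s,x)=\one\{s+x\in(a_i,a_i+t]\}$, for which
$w(s_i)=W(X_i)$. Given $\F_i$, the condition on later agents then has
probability within $2\delta\eta$ of $W(X_i)$. By \eqref{eq:adm},
\begin{equation}\label{eq:step1}
|\E\mathcal N-E_1|\le2\delta\eta\,\alpha T,\qquad
E_1:=\E\sum_i\nu_W\big(((0,T]\setminus U_i)-s_i\big).
\end{equation}

Next we replace the sum over insertions by an integral. Let
$C_j=((0,T]\cap(a_j-t,a_j])\setminus U_j$. Removing from $(a_j-t,a_j]$ another
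interval of the same form and length leaves a half-open interval, possibly
empty. So $C_j$ is an $\F_j$-measurable half-open interval of length at most
$t$. The sets $C_j$ with $j<i$ partition $(0,T]\cap U_i$, whence
\[
E_1=\E\sum_i\nu_W((0,T]-s_i)-\E\sum_j\sum_{i>j}\nu_W(C_j-s_i).
\]
The first term equals $\lambda\int\nu_W((0,T]-s)\dd s$. In the second we
condition on $\F_j$. By (F1) and (F3), replacing the inner sum by
$\lambda\int_{s_j}^\infty\nu_W(C_j-s)\dd s$ costs at most $\delta\eta$ for each
nonempty $C_j$. The mean number of nonempty $C_j$ is at most $\alpha(T+t)$. With
$U(s)=\bigcup_{j:s_j<s}(a_j-t,a_j]$, it follows that
\begin{equation}\label{eq:step2}
|E_1-E_2|\le\delta\eta\,\alpha(T+t),\qquad
E_2:=\lambda\int\nu_W(\mathrm dx)\int_{-x}^{T-x}\P\big(s+x\notin U(s)\big)\dd s.
\end{equation}

Finally we average over the earlier agents. The event $s+x\notin U(s)$ says that
no agent inserted before $s$ arrives in $[s+x,s+x+t)$. By
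\eqref{eq:comparestat}, (F2), and (F3), its probability is within $\delta\eta$
of
\[
\exp\Big(-\lambda\int_x^{x+t}(p-F)\Big)=\frac{e^{-\alpha t}}{W(x)}.
\]
Hence $|E_2-\alpha Te^{-\alpha t}|\le\delta\eta\,\alpha T$. We add this to
\eqref{eq:step1} and \eqref{eq:step2}, divide by $\alpha T$, and let
$T\to\infty$. The countably many excluded values of $t$ are reached by limits
from the left. This proves the following result.

\begin{theorem}\label{thm:disc}
Consider any search process and any admissible protocol with discrepancy at most
$\delta$. In the transient setting \eqref{eq:transient} holds. In particular,
the first arrival time $\tau_1$ satisfies
$|\P(\tau_1>t)-e^{-\mathbb A(t)}|\le2\delta\eta(t)$. In steady state, for all
$t>0$,
\begin{equation}\label{eq:gap}
\big|\P(\Delta\ge t)-e^{-\lambda pt}\big|\le4\delta\,\eta(t)
\le4\delta\min\{p,\lceil\lambda pt\rceil\eps\}.
\end{equation}
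\end{theorem}

For $\delta=0$, \eqref{eq:transient} says that the counts in disjoint intervals
have the joint generating function of independent Poisson variables, and
\eqref{eq:gap} says that $\Delta$ is exactly exponential. This is the result of
\cite{GLB}. For renewal insertion and a deterministic delay, $\Delta$ is a
geometric sum, and an error of order $p$ is classical \cite{MBrown}. The theorem
extends that order to every delay distribution and improves it when the delays
are spread out. By \eqref{eq:burst}, the bound $4\delta\eps$ on $(0,1/\alpha]$
is optimal up to a constant factor whenever $\delta\eps\le1$.

\subsection{Martingale framework}\label{sec:mart}
We now consider an arbitrary admissible protocol in steady state, whose
discrepancy may be infinite. From here on, $C$ denotes an absolute constant that
may change from line to line. Define
\begin{equation}\label{eq:R}
R:=\sum_i\nu\big((0,1/\alpha]-s_i\big),\qquad
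v:=\E\min\{(R-1)^2,|R-1|\}.
\end{equation}
We call $R$ the \emph{predicted flux}. It is the flux into the target computed
from the insertion times and the single-agent law, averaged over one mean
inter-arrival time and divided by $\alpha$. Note that $\E R=1$ and $v\le2$.

Under feedback one cannot condition on the insertion times, because they carry
information about the delays. Instead we factor the quantity of interest into a
martingale and a function of the insertion times. Across successive time windows
the martingales concentrate like independent variables, whatever the controller
does, while the other factor varies slowly. The two factors are therefore only
weakly correlated.

\paragraph{Factorization.}
Fix $t>0$ with $\eta(t)\le1/2$ and a measurable $g:(0,t]\to[0,1]$, extended by
zero. Put
\[
m=\alpha t,\qquad \gamma=\alpha\int g\le m,\qquad
\zeta=m\,\eta(t)/p\le m\lceil m\rceil\beta .
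\]
For $k\in\mathbb Z$ let $g_k=g(\cdot-kt)$ and
$h_k(s)=\int g_k(s+x)\,\nu(\mathrm dx)$, so that $h_k\le\eta(t)$ by (F3). Define
\[
Z=\prod_i\big(1-g(a_i)\big),\qquad
\Gamma_{k,i}=-\sum_{j\le i}\log\big(1-h_k(s_j)\big),\qquad
\Gamma_k=\lim_{i\to\infty}\Gamma_{k,i},
\]
where the sums include the whole past. On $[0,1/2]$ the function $-\log(1-h)$ is
$2$-Lipschitz and lies between $h$ and $h+h^2$. Campbell's formula and (F4)
therefore give
\begin{equation}\label{eq:Gamma}
\gamma\le\E\Gamma_0\le\gamma+\zeta,\qquad
\E|\Gamma_1-\Gamma_0|\le4\zeta,\qquad
\E|\Gamma_0-\gamma R|\le3\zeta\ \text{ if }m\ge1 .
\end{equation}
The last bound uses (F4) with $g'=\gamma\one_{(0,1/\alpha]}$.

For a cutoff $c>0$ put $b=e^c$ and
\begin{equation}\label{eq:M}
M_k=\prod_{i:\,\Gamma_{k,i}\le c}\frac{1-g_k(a_i)}{1-h_k(s_i)}.
\end{equation}
Whether agent $i$ enters this product is determined by $\F_{i-1}$ and $s_i$. By
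\eqref{eq:adm}, the partial products over agents inserted after any fixed time
form a martingale with values in $[0,b]$. Thus
\begin{equation}\label{eq:Mprop}
0\le M_k\le b,\qquad \E M_k=1,\qquad
Z=M_0e^{-\Gamma_0}\ \text{ on }\{\Gamma_0\le c\}.
\end{equation}

The key estimate is the following covariance inequality, proved in
Appendix~\ref{app:cov}. Let $(G_k)$ be a bounded sequence that is jointly
stationary with $(M_k)$ and may depend on it in any way. Put
$\theta=\E|G_1-G_0|$ and $\sigma=\sd(G_0)$, where $\sd$ is the standard
deviation. Then
\begin{equation}\label{eq:cov}
|\Cov(M_0,G_0)|\le
C\big(b^{1/2}\theta^{1/2}\sigma^{1/2}+b^{5/6}\theta^{2/3}\sigma^{1/3}\big).
\end{equation}

\paragraph{Mixed Poisson approximation.}
Let $m\ge1$, so that $\zeta\le2m^2\beta$. We claim that
\begin{equation}\label{eq:mixzeta}
|\E Z-\E e^{-\gamma R}|\le C\big((m\zeta)^{1/2}v^{1/4}+\zeta^{2/3}\big).
\end{equation}
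This is trivial if $\zeta>1/2$. Otherwise $\eta(t)\le\zeta\le1/2$, and the
factorization applies. Write $M_0^{(c)}$ to display the cutoff. Since
$e^{-x}=\int_0^\infty(c-x)_+e^{-c}\dd c$ for $x\ge0$, \eqref{eq:Mprop} gives
\[
\E Z-\E e^{-\Gamma_0}
=\int_0^\infty e^{-c}\Cov\big(M_0^{(c)},(c-\Gamma_0)_+\big)\dd c .
\]
Apply \eqref{eq:cov} with $G_k=(c-\Gamma_k)_+$, for which $\theta\le4\zeta$ and
$\sigma\le c$. Since $G_0$ is a $2e^{c/2}$-Lipschitz function of
$e^{-\Gamma_0/2}$, we also have $\sigma\le2e^{c/2}\sigma_*$, where
$\sigma_*=\sd(e^{-\Gamma_0/2})$. Hence
\[
|\E Z-\E e^{-\Gamma_0}|
\le C\int_0^\infty\big(e^{-c/4}(\zeta\sigma_*)^{1/2}
+c^{1/3}e^{-c/6}\zeta^{2/3}\big)\dd c
\le C\big((\zeta\sigma_*)^{1/2}+\zeta^{2/3}\big).
\]
By \eqref{eq:Gamma}, $|\E e^{-\Gamma_0}-\E e^{-\gamma R}|\le3\zeta$ and
$\E(e^{-\Gamma_0/2}-e^{-\gamma R/2})^2\le3\zeta/2$. Moreover
$|e^{-\gamma R/2}-e^{-\gamma/2}|\le m\min\{1,|R-1|\}$. Thus
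$\sigma_*\le(3\zeta/2)^{1/2}+mv^{1/2}$, and \eqref{eq:mixzeta} follows.

\paragraph{Deviation from the exponential law.}
For $x\ge-1$, the function $e^{-x}-1+x$ lies between $e^{-1}\min\{x^2,|x|\}$ and
$\min\{x^2,|x|\}$. Taking $x=R-1$ and using $\E R=1$ gives
\[
e^{-2}v\le\E e^{-R}-e^{-1}\le e^{-1}v .
\]
By \eqref{eq:mixzeta} with $g=\one_{(0,1/\alpha]}$ and Young's inequality,
$|V(1/\alpha)-\E e^{-R}|\le v/200+C\beta^{2/3}$. Together these bounds give
\eqref{eq:two} below.

\paragraph{A lower bound at all times.}
We finally prove \eqref{eq:floor} below. It is trivial if $m>\log(1/\beta)$,
since then $e^{-m}\le\beta^{2/3}e^{-m/8}$. By enlarging $C$, it is also trivial
if $\beta$ exceeds a fixed small constant. We may therefore assume that
$m\le\log(1/\beta)$, $\eta(t)\le1/2$, and $\zeta\le1$.

Take $g=\one_{(0,t]}$, so that $\E Z=V(t)$ and $m':=\E\Gamma_0\in[m,m+\zeta]$.
Choose $c=m'+2$ and put
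\[
H_k=\Big(1-\frac{\Gamma_k-m'}{2}\Big)_+=\frac{(c-\Gamma_k)_+}{2},
\qquad u=\sd(H_0).
\]
Then $e^{-\Gamma_0}\ge e^{-m'}H_0^2$, and $H_0=0$ unless $\Gamma_0<c$. So
$Z\ge e^{-m'}M_0H_0^2$ by \eqref{eq:Mprop}. Since $\E H_0\ge1$,
\[
e^{m'}V(t)\ge1+u^2+\Cov(M_0,H_0^2).
\]
Feedback can make the covariance negative only by letting $H_0$ fluctuate, and
this costs the positive term $u^2$. For $G_k=H_k^2$ we have $\theta\le2c\zeta$
and $\sigma\le cu$. By \eqref{eq:cov} and Young's inequality,
\[
|\Cov(M_0,H_0^2)|
\le Cc\big(b^{1/2}\zeta^{1/2}u^{1/2}+b^{5/6}\zeta^{2/3}u^{1/3}\big)
\le u^2+Cc^{4/3}\big(b^{2/3}\zeta^{2/3}+b\,\zeta^{4/5}\big).
\]
Now $b=e^{m'+2}$, $c\le m+3$, and $\zeta\le m(1+m)\beta$. Therefore
\[
V(t)\ge e^{-m}(1-\zeta)-C(1+m)^3\big(e^{-m/3}\beta^{2/3}+\beta^{4/5}\big).
\]
Because $m\le\log(1/\beta)$, we have $\beta^{4/5}\le\beta^{2/3}e^{-2m/15}$. As
$2/15>1/8$, each error term is at most $C\beta^{2/3}e^{-m/8}$. This completes
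the proof of the main result.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that the following hold for every search
process and every admissible protocol in steady state.
\begin{enumerate}
\item[(i)] For $t\ge1/\alpha$ and every measurable $g:(0,t]\to[0,1]$,
\begin{equation}\label{eq:mix}
\Big|\E\prod_i\big(1-g(a_i)\big)-\E\exp\Big(-\alpha R\int g\Big)\Big|
\le C(\alpha t)^{3/2}\big(\beta^{1/2}v^{1/4}+\beta^{2/3}\big).
\end{equation}
\item[(ii)] The deviation from the exponential law satisfies
\begin{equation}\label{eq:two}
\tfrac18v-C\beta^{2/3}\le V(1/\alpha)-e^{-1}\le\tfrac12v+C\beta^{2/3}.
\end{equation}
\item[(iii)] For all $t>0$,
\begin{equation}\label{eq:floor}
V(t)\ge e^{-\alpha t}-C\beta^{2/3}e^{-\alpha t/8}.
\end{equation}
\end{enumerate}
\end{theorem}

The second expectation in \eqref{eq:mix} is the generating functional of a
Poisson process with random rate $\alpha R$. Since $v\le2$, the error for fixed
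$\alpha t$ is $O(\beta^{1/2})$, uniformly over all protocols.

\section{Implications of a mixed Poisson target arrival process}\label{sec:imp}
We illustrate the results with three searches, of which the first two appear in
\cite{GLB}.
\begin{enumerate}
\item[(a)] \emph{Brownian motion on the half-line}, with diffusivity $D$,
initial position $x_0$, and mortality rate $\mu$. Here
$p=e^{-\sqrt{\mu x_0^2/D}}$, and $\nu$ has the unimodal density
$x_0(4\pi Dx^3)^{-1/2}e^{-\mu x-x_0^2/(4Dx)}\le D/x_0^2$. Thus
$\beta\le D/(\lambda p^2x_0^2)$, and for any renewal source \eqref{eq:gap} gives
\[
|\P(\Delta\ge t)-e^{-\lambda pt}|\le4(1+c_I^2)\min\{p,Dt/x_0^2\}.
\]
\item[(b)] \emph{Directed search at fixed speed} along one of two branches, only
one of which contains the target. Here $\nu$ is a single atom, so $\eps=p$ and
$\beta=1$.
\item[(c)] \emph{Directed search at a random speed}, chosen so that $p=1$ and
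$X$ is uniform on an interval of length $K\ge1/\lambda$. Here
$\eps=\beta=1/(\lambda K)$. A controller that measures an agent's speed at
insertion learns its delay.
\end{enumerate}

\subsection{The exponential law emerges exactly when the flux self-averages}
Theorem~\ref{thm:all} first identifies the universal form of the inter-arrival
law. The functions $f(x)=V(x/\alpha)$ and $f_0(x)=\E e^{-xR}$ are convex, and
$f_0''(x)=\E[R^2e^{-xR}]\le1/x$. Fix $m>0$. By \eqref{eq:mix}, the two functions
differ by at most $\omega=C(1+m)^{3/2}\beta^{1/2}$ on $[0,2m]$. Comparing left
and right difference quotients with step $u\le m/2$ shows that their one-sided
derivatives at $m$ differ by at most $2\omega/u+u/m$. With $u=m\beta^{1/4}/2$
and \eqref{eq:palm}, this gives
\begin{equation}\label{eq:mixgap}
\big|\P(\alpha\Delta>m)-\E[Re^{-mR}]\big|\le C_m\beta^{1/4},
\end{equation}
where $C_m$ depends only on $m$. For small $\beta$, inter-arrival times are thus
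close to a mixture of exponentials, for every search and every protocol.

Now take any sequence of steady-state systems with $\beta\to0$, in which both
the search and the protocol may vary. \emph{The following are equivalent:}
\begin{itemize}
\item[(E1)] $\alpha\Delta$ converges in law to a unit exponential variable;
\item[(E2)] $R\to1$ in probability;
\item[(E3)] the points $\alpha a_i$ converge in law to a Poisson process of unit
rate.
\end{itemize}
Indeed, (E1) gives $V(1/\alpha)=1-\int_0^1\P(\alpha\Delta>u)\dd u\to e^{-1}$.
Then $v\to0$ by \eqref{eq:two}, which implies (E2). Under (E2), the generating
functionals in \eqref{eq:mix} converge to that of the Poisson process, which is
(E3). Under (E3), $V(x/\alpha)\to e^{-x}$ for every $x$. These functions are
convex, so their derivatives also converge, which is (E1).

\subsection{Feedback cannot make arrivals regular}
Integrating \eqref{eq:floor} and using \eqref{eq:palm} shows that every
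admissible protocol in steady state satisfies
\begin{equation}\label{eq:CV}
\CV^2\ge1-C\beta^{2/3},\qquad
\alpha\int_0^\infty|V(t)-e^{-\alpha t}|\dd t\le\frac{\CV^2-1}{2}+C\beta^{2/3}.
\end{equation}
The second bound uses $|x|=x+2(-x)_+$. It shows that when $\beta\to0$, the
single condition $\CV\to1$ forces the monotone functions $V(x/\alpha)$ to
converge to $e^{-x}$. That condition therefore implies (E1)--(E3).

A stronger bound holds without feedback, that is, when the insertion times are
independent of the delays. Then $V(t)=\E e^{-\Gamma_0}$ for $g=\one_{(0,t]}$. If
$\eta(t)\le1/2$, Jensen's inequality gives $V(t)\ge e^{-m(1+\eta(t))}$ with
$m=\alpha t$. Otherwise we use $V(t)\ge(1-m)_+$. In both cases
$V(t)\ge e^{-m}(1-2m\eta(t))$. Since $\eta(t)\le(1+m)\eps$, integration yields
\begin{equation}\label{eq:open}
\CV^2\ge1-12\eps\ge1-12\beta\qquad\text{without feedback.}
\end{equation}

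With feedback, $\beta$ cannot be replaced by $\eps$ in \eqref{eq:CV}. In
example (b) with immortal agents, a controller can insert agents at each tick of
a clock until one takes the correct branch. Arrivals are then periodic, however
small $\eps=p$ may be.

\subsection{Postponing batches attains the bounds}\label{sec:sharp}
Consider example (c) with $X$ uniform on $(0,K]$, where $K\ge2$ is an integer.
The value of $K$ only fixes the unit of time. Adding a constant to $X$ would
keep the speeds bounded without changing the inter-arrival times.

Call $(k,k+1]$ block $k$. For each $k\in\mathbb Z$ there is a batch of $L$
agents, and the batches are inserted in order. Let $Y_k$ be the number of agents
from batches $k-K+1,\dots,k-1$ that are due to arrive in block $k$. The rule is
\begin{equation}\label{eq:rule}
\text{insert batch $k$ at time $k$ if }Y_k\le L(K-1)/K,
\text{ and at time $k+1$ otherwise.}
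\end{equation}
Thus a batch is postponed when the coming block is already crowded. The whole
schedule is shifted by an independent uniform phase. Then $\alpha=L$ and
$\beta=1/(KL)$.

To construct the steady state, give each agent an independent uniform label in
$\mathbb R/K\mathbb Z$. An agent inserted at $s$ arrives at the unique time in
$(s,s+K]$ that is congruent to its label. For each of the batches
$k-K+1,\dots,k-1$, this range contains block $k$ whether or not the batch is
postponed. Hence $Y_k$ is a function of the labels of those batches alone, and
$Y_k\sim\mathrm{Bin}((K-1)L,1/K)$. The rule is therefore well defined and
stationary. It is admissible because each insertion time depends only on the
phase and on earlier labels.

Let $d_k=\one\{Y_k\le\E Y_k\}$, and let $Q_k\sim\mathrm{Bin}(L,1/K)$ count the
labels of batch $k$ that lie in block $k$ modulo $K$. The number of arrivals in
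block $k$ is
\begin{equation}\label{eq:N}
N_k=Y_k+d_kQ_k+(1-d_{k-K})Q_{k-K}.
\end{equation}
The variables $Y_k,Q_k,Y_{k-K},Q_{k-K}$ involve disjoint batches, so they are
independent. Also $\Cov(Y_k,d_k)=-\frac12\E|Y_k-\E Y_k|$. It follows that
$\E N_k=L$ and
\begin{equation}\label{eq:varN}
\Var N_k=L\Big(1-\frac1K\Big)-\frac LK\,\E|Y_k-\E Y_k|
+\frac{2L^2}{K^2}\Var d_k .
\end{equation}
The second term is the gain from feedback and the third is its cost. For $L=K^2$
and $K\to\infty$, the central limit theorem gives
$\E|Y_k-\E Y_k|\sim\sqrt{2L/\pi}$ and $\Var d_k\to1/4$. Hence
\begin{equation}\label{eq:fano}
\frac{\Var N_k}{L}\to\frac32-\sqrt{\frac2\pi}<1 .
\end{equation}
Appendix~\ref{app:batch} converts these block statistics into arrival
statistics, with the following result.

\begin{theorem}\label{thm:sharp}
Consider the search process (c).
\begin{enumerate}
\item[(i)] Under the rule \eqref{eq:rule} with $L=K^2$ and $K\to\infty$,
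\[
\CV^2=1-\big(\sqrt{8/\pi}-1+o(1)\big)\beta^{2/3}.
\]
\item[(ii)] With $K=1$, no postponement, and $L\to\infty$, one has
$\CV^2=1-2\beta+O(\beta^2)$.
\item[(iii)] Under the rule \eqref{eq:rule} with $L\to\infty$ and
$2\le K=o(\sqrt L)$, eventually
$\E e^{-R}-V(1/\alpha)\ge c_0\beta^{1/2}v^{1/4}$, where $c_0>0$ is absolute.
\end{enumerate}
\end{theorem}

Part (i) shows that the exponent $2/3$ in \eqref{eq:floor} and \eqref{eq:CV} is
optimal. Part (ii) does the same for the exponent $1$ in \eqref{eq:open}. Part
(iii) shows that the term $\beta^{1/2}v^{1/4}$ in \eqref{eq:mix} is attained.

\section{Discussion}\label{sec:disc}
The exponential law found in \cite{GLB} for Poisson insertion is the zero-error
case of a bound that holds for all sources of bounded discrepancy. When search
times are spread over many inter-arrival times, every stationary source produces
locally mixed Poisson arrivals. The exponential law then holds asymptotically if
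and only if the predicted flux self-averages. Scheduling can reduce $\CV^2$
below one by at most order $\beta$, and feedback by at most order $\beta^{2/3}$.
Both orders are attained. A target that needs regular deliveries must therefore
be served by a search whose duration is precise on the scale of one
inter-arrival time.

Several questions remain. We have not optimized the constant in
Theorem~\ref{thm:all}, and we do not claim that the exponent in
\eqref{eq:mixgap} is sharp. The protocol in Section~\ref{sec:sharp} uses a delay
density with jumps and a controller that learns the delays. For Brownian agents
the best achievable gain may be smaller. Finally, agents that interact while
searching need not satisfy \eqref{eq:adm}, and the results do not cover them.

\appendix
\section{Notation and definitions}
\begin{center}\small
\begin{tabular}{cl}\hline
$s_i,\ X_i,\ a_i$ & Insertion time, delay, and arrival time of agent $i$.\\
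$\nu,\ F,\ p$ & Defective delay law, its distribution function, and its mass.\\
$\lambda,\ \alpha=\lambda p$ & Insertion rate and arrival rate.\\
$\Delta,\ \CV$ & Typical inter-arrival time and its coefficient of variation.\\
$V(t)$ & Steady-state probability of no arrival in $(0,t]$.\\
$\eta(t),\ \eps,\ \beta$ & Sensitivity of $\nu$ to time shifts, see \eqref{eq:eta}.\\
$\delta$ & Discrepancy of the protocol, see Section~\ref{sec:discrep}.\\
$R,\ v$ & Predicted flux and the size of its fluctuations, see \eqref{eq:R}.\\
$\|h\|$ & Half the total variation of the function $h$.\\\hline
\end{tabular}
\end{center}

\section{Proof of the estimates (F1)--(F4)}\label{app:var}
Write $h=h^\uparrow-h^\downarrow$, where $h^\uparrow$ and $h^\downarrow$ are the
positive and negative variations of $h$ accumulated from $-\infty$. Both
increase from $0$ to $\|h\|$, and $h^\uparrow\ge h^\downarrow$. Hence
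\begin{equation}\label{eq:layer}
h=\int_0^{\|h\|}\one_{J_z}\dd z,\qquad
J_z=\{s:h^\downarrow(s)\le z<h^\uparrow(s)\}.
\end{equation}
For $0<z<\|h\|$ the set $J_z$ is a bounded interval. It is open on the left and
closed on the right if $h$ is left-continuous. Integrating \eqref{eq:layer}
against the two measures proves (F1). Since $\|w\one_J\|\le1$ for monotone $w$
and any bounded interval $J$, \eqref{eq:layer} also proves (F2). It further
gives $\sup h\le\|h\|$.

For (F3), let $J$ have length $\ell\le t$ and put $\nu_W=W\nu$. Up to reflection
and translation, $h$ is a distribution function of the signed measure
$\nu_W(\cdot+\ell)-\nu_W$, which has total mass zero. So
$\|h\|=\sup_B[\nu_W(B+\ell)-\nu_W(B)]$. Since $0\le W(x+\ell)\le W(x)\le1$,
\[
\nu_W(B+\ell)-\nu_W(B)
\le\int_BW(x)\,[\nu(\mathrm dx+\ell)-\nu(\mathrm dx)]\le\eta(t).
\]

For (F4), let $|f|\le1$ and $\psi(y)=\int f(y-x)\,\nu(\mathrm dx)$. Then
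$|\psi(y)-\psi(y')|\le2\eta(t)$ whenever $|y-y'|\le t$. In either case of (F4)
it follows that
\[
\int f(s)\int(g-g')(s+x)\,\nu(\mathrm dx)\dd s=\int(g-g')\psi\le2\eta(t)\int g .
\]
Taking the supremum over $f$ completes the proof.

\section{Proof of the covariance inequality}\label{app:cov}
\subsection{Moments of window sums}
Let $S_\ell=\sum_{k=0}^{\ell-1}(M_k-1)$. We use the fact that an agent arrives
in at most one window, which is the source of negative dependence in
balls-and-bins problems \cite{DubhashiRanjan}. Fix $z\in\mathbb R$ and put
$\kappa=(e^z-1)/b>-1/b$. By convexity, $e^{zx/b}\le1+\kappa x$ for $x\in[0,b]$.

Fix $s_0$, and let $M_{k,i}$ be the product \eqref{eq:M} restricted to agents
$1,\dots,i$. We claim that $P_i=\prod_{k=0}^{\ell-1}(1+\kappa M_{k,i})$ is a
supermartingale. Let $\E'$ denote expectation given $\F_{i-1}$ and $s_i$. Let
$A_k>0$ be the value that $1+\kappa M_{k,i}$ takes when $g_k(a_i)=0$; it is
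determined by $\F_{i-1}$ and $s_i$. Write $1+\kappa M_{k,i}=A_k(1+u_k)$. The
$u_k$ exceed $-1$ and are all zero or of the sign of $-\kappa$. At most one of
them is nonzero, because the $g_k$ have disjoint supports. By the Weierstrass
product inequality,
\[
\E'\prod_k(1+u_k)=1+\sum_k\E'u_k\le\prod_k(1+\E'u_k).
\]
Multiplying by $\prod_kA_k$ and using $\E'M_{k,i}=M_{k,i-1}$ gives
$\E'P_i\le P_{i-1}$.

Let $i\to\infty$ and then $s_0\to-\infty$. Bounded convergence gives
$\E\prod_k(1+\kappa M_k)\le(1+\kappa)^\ell\le e^{\kappa\ell}$. With $r=\ell/b$,
we conclude that
\[
\E e^{zS_\ell/b}\le\exp\big(r(e^z-1-z)\big)\qquad\text{for all }z\in\mathbb R .
\]
Expanding at $z=0$ gives $\E S_\ell^2\le b\ell$. For $z=\min\{1,r^{-1/2}\}$ we
also obtain
\[
\frac{z^6}{720}\,\E(S_\ell/b)^6\le\E\cosh(zS_\ell/b)-1\le e^{rz^2}-1\le2rz^2,
\]
so $\E(S_\ell/b)^6\le1440\max\{r,r^3\}$. In terms of $L^q$ norms,
\begin{equation}\label{eq:mom}
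\|S_\ell/\ell\|_2\le(b/\ell)^{1/2},\qquad
\|S_\ell/\ell\|_6\le4\big((b/\ell)^{1/2}+(b/\ell)^{5/6}\big).
\end{equation}

\subsection{Dyadic decomposition}
We now correlate noise with a sequence of small variation, one scale at a time.
The same mechanism underlies the exponent $2/3$ in regression under a total
variation constraint \cite{MammenGeer}.

Let $\bar M_\ell$ and $\bar M'_\ell$ be the averages of $M_k-1$ over
$0\le k<\ell$ and over $\ell\le k<2\ell$. Define $\bar G_\ell$ and
$\bar G'_\ell$ in the same way from $G_k-\E G_0$. Put
$\xi_\ell=(\bar M_\ell-\bar M'_\ell)/2$ and
$\chi_\ell=(\bar G_\ell-\bar G'_\ell)/2$. Stationarity gives
$\E[\bar M_\ell\bar G_\ell]=\E[\bar M_{2\ell}\bar G_{2\ell}]+\E[\xi_\ell\chi_\ell]$.
So for any power of two $n$,
\[
\Cov(M_0,G_0)=\E[\bar M_n\bar G_n]+\sum_{\ell<n}\E[\xi_\ell\chi_\ell],
\]
where $\ell$ runs over powers of two. We have $\|\chi_\ell\|_1\le\ell\theta$ and
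$\|\chi_\ell\|_2\le\sigma$, hence
$\|\chi_\ell\|_{6/5}\le(\ell\theta)^{2/3}\sigma^{1/3}$ by interpolation.
H\"older's inequality and \eqref{eq:mom} now give
\begin{align*}
|\Cov(M_0,G_0)|
&\le(b/n)^{1/2}\sigma+4\theta^{2/3}\sigma^{1/3}
\sum_{\ell<n}\big(b^{1/2}\ell^{1/6}+b^{5/6}\ell^{-1/6}\big)\\
&\le(b/n)^{1/2}\sigma
+C\theta^{2/3}\sigma^{1/3}\big(b^{1/2}n^{1/6}+b^{5/6}\big).
\end{align*}
If $\theta=0$, let $n\to\infty$. Otherwise $0<\theta\le2\sigma$, so there is a
power of two $n\ge1$ with $\sigma/\theta<n\le2\sigma/\theta$. This choice proves
\eqref{eq:cov}.

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:batch}
The rule \eqref{eq:rule} ignores the fractional parts of the labels. Given the
counts $(N_k)$, the arrivals are therefore independent and uniform within their
blocks. Because of the random phase, the time origin can be taken uniform in
block $0$.

\subsection{Coefficient of variation}
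By \eqref{eq:palm}, $(1+\CV^2)/2$ is $L$ times the mean wait from the origin to
the next arrival. Given the counts, the mean part of this wait spent in block
$0$ is $1/(N_0+2)$. The wait extends into block $1$ with probability
$1/(N_0+1)$, and then spends a mean time $1/(N_1+1)$ there. Thus
\begin{equation}\label{eq:wait}
\frac{1+\CV^2}{2}=\E\frac{L}{N_0+2}+\E\frac{L}{(N_0+1)(N_1+1)}+\mathcal E,
\end{equation}
where $0\le\mathcal E\le L\sum_{j\ge1}\P(N_1=\dots=N_j=0)$. In case (ii),
$N_k\equiv L$ and $\beta=1/L$. The right side is then
$L/(L+2)+L/(L+1)^2=1-1/L+O(L^{-2})$, as claimed.

In case (i), $N_k\ge Y_k$. The variables $Y_1,Y_{1+K},\dots$ are independent,
and $\P(Y_k=0)\le e^{-L/2}$. Hence $\mathcal E=O(LKe^{-L/2})$. Binomial moments
and \eqref{eq:N} give $\E(N_k-L)^4=O(L^2)$. By Chernoff's bound,
$\P(N_k<L/2)\le\P(Y_k<L/2)$ is exponentially small in $L$. It follows that
$L/(N_k+1)$ and $L/(N_k+2)$ tend to $1$ in mean square. So the second term of
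\eqref{eq:wait} is $(1+o(1))/L$. For the first term, use the identity
\[
\frac1{N+2}=\frac1{L+2}-\frac{N-L}{(L+2)^2}+\frac{(N-L)^2}{(L+2)^2(N+2)} .
\]
By the Cauchy--Schwarz inequality, $\E[(N_0-L)^2/(N_0+2)]=\Var N_0/L+o(1)$.
Altogether,
\[
\CV^2=1-\frac2L\Big(1-\frac{\Var N_0}{L}+o(1)\Big).
\]
Since $1/L=\beta^{2/3}$, part (i) follows from \eqref{eq:fano}.

\subsection{Error of the mixed Poisson approximation}
With probability $1-1/L$, the window of length $1/\alpha=1/L$ starting at the
origin lies inside block $0$. We condition on this event, which changes
$V(1/\alpha)$ and $\E e^{-R}$ by at most $1/L$ each. Every batch whose range
contains block $0$ contributes $1/K$ to $R$, so $R=1+(d_0-d_{-K})/K$. Without
the conditioning, $R$ is a weighted average of two such values. Hence
$v\le K^{-2}$ and $\beta^{1/2}v^{1/4}\le1/(K\sqrt L)$.

Put $z=1-1/L$ and $q=\E z^{Q_0}=(1-\beta)^L$, so that $\E z^{Y_0}=q^{K-1}$. By
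\eqref{eq:N}, the probability that the window is empty is
\[
\E z^{N_0}=\E[z^{Y_0}q^{d_0}]\,\E q^{1-d_{-K}}
=\E q^{KR}-(1-q)\Cov(z^{Y_0},d_0)\,\E q^{1-d_{-K}} .
\]
Here $q^{KR}=e^{-R}+O(\beta)$, $1-q\ge1/(2K)$, and $q\ge1/2$. Let $Y'$ be an
independent copy of $Y_0$. Then
\begin{align*}
\Cov(z^{Y_0},d_0)&=\E\big[(z^{Y_0}-z^{Y'})\one\{Y_0\le\E Y_0<Y'\}\big]\\
&\ge z^L\big(1-z^{\sqrt L}\big)\,\P(Y_0\le\E Y_0)\,\P(Y'\ge\E Y_0+\sqrt L).
\end{align*}
Since $L/4\le\Var Y_0\le L$, the central limit theorem bounds both probabilities
below by a positive absolute constant for large $L$. Also $z^L\to e^{-1}$ and
$1-z^{\sqrt L}\sim L^{-1/2}$. Therefore, for some absolute $c_0>0$,
\[
\E e^{-R}-V(1/\alpha)\ge\frac{2c_0}{K\sqrt L}-O(1/L).
\]
As $K=o(\sqrt L)$, part (iii) follows.

\end{document}
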